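\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\GmL{\mathbb{G}_{\mathrm{m},L}}
\newcommand\id{\mathrm{id}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Descent of $G$-torsors over del Pezzo surfaces]
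{A short proof of the descent theorem\\ for $G$-torsors over del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The universal torsor of a split del Pezzo surface induces a torsor under the
  reductive group $G$ attached to its root system. Derenthal and Hoffmann
  showed that over a nonsplit surface, the forms of this $G$-torsor and the
  universal torsors make up equivalent groupoids. We give a short proof, for
  all degrees and all fields. A weight argument in the coordinate ring of $G$
  replaces their study of the automorphism group scheme, and an explicit
  cocycle of Langlands and Shelstad replaces the theorem of Gille and
  Raghunathan on maximal tori.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Picard lattice of a smooth complex cubic surface contains a root system
of type $\mathbf{E}_6$. Friedman and Morgan \cite{FM} turned this classical
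fact into a torsor over the surface under a reductive group of that type. It
is induced from the universal torsor of Colliot-Th\'el\`ene and Sansuc
\cite{CTS}, but unlike the latter it has a counterpart over singular cubic
surfaces. Over a nonclosed field, where universal torsors need not exist, one
may ask whether the larger structure group also helps with Galois descent.
Derenthal and Hoffmann \cite{DH} proved that it does not. This note gives a
simpler proof of their theorem.

\medskip

To state it in general, fix a field $K$ and a smooth del Pezzo surface $S$
over $K$. Let $L/K$ be a finite Galois extension with group $\Gamma$ that
splits $S$, so that $S_L$ is $\PP^1 \times \PP^1$ or a blow-up of $\PP^2$ in
$L$-points. Write $\Lambda_S := \Pic S_L$, and let
$\rho : \Gamma \to \Aut \Lambda_S$ be the Galois action. In terms of the
intersection form, put $\deg \lambda := (-K_{S_L},\lambda)$ and
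\begin{equation*}
  \Phi_S := \{\alpha \in \Lambda_S \mid (\alpha,\alpha) = -2,\ \deg\alpha = 0\},
  \qquad \alpha^\vee := -(\alpha,\_\,) \in \Lambda_S^\vee.
\end{equation*}
These roots and coroots form the \emph{root datum of $S_L$}
\cite[\S 25]{Manin}. We denote its Weyl group by $W_S$.

The \emph{N\'eron--Severi torus} $T_S$ is the $K$-torus split by $L$ whose
$\Gamma$-module of characters is $\Lambda_S$. A $(T_S)_L$-torsor over $S_L$
is \emph{universal} if, for each character $\lambda \in \Lambda_S$, the
associated line bundle has class $\lambda$. A $T_S$-torsor over $S$ is
\emph{universal} if its base change to $L$ is. Reductive groups are connected
by convention.

\begin{thm}[Derenthal--Hoffmann]
  Let $\iota : T \hookrightarrow G$ be a maximal torus of a reductive
  $K$-group. Suppose that $T_L$ is split with character lattice $\Lambda_S$,
  that $(G_L,T_L)$ has the root datum of $S_L$, and that $\Gamma$ acts on the
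  characters of $T$
  \begin{itemize}
  \item[(i)] trivially, so that $T$ is split over $K$, or
  \item[(ii)] through $\rho$, so that $T = T_S$.
  \end{itemize}
  Put $\GG := (\iota_L)_*\TT$ for a universal torsor $\TT$ over $S_L$. Then
  there is an equivalence between the groupoid of universal torsors over $S$
  and the groupoid of $G$-torsors $\GG^\circ$ over $S$ with
  $\GG^\circ_L \cong \GG$. In case \textup{(ii)}, it is given by $\iota_*$.
\end{thm}

The only earlier proof known to us is the one in \cite{DH}. We keep its
guiding idea, that torsors with the same automorphisms have the same descent
data, and replace both of its substantial ingredients.

The first is the equality $\Aut\TT = \Aut\GG$. In \cite[\S 3]{DH}, the group
$\Aut\GG$ is represented by a Weil restriction. Its Lie algebra is computed
from the fact that roots have degree $0$ (compare \cite[\S 3]{FM}), its
smoothness is deduced, and further connected components are excluded by means
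of the Weyl group. We apply the degree argument to the coordinate ring of $G$
instead of its Lie algebra. This shows at once that every automorphism is
constant (Proposition~\ref{prop:aut}), and no scheme structure on $\Aut\GG$ is
needed. The more general criterion \cite[Proposition~3.1]{DH} is neither used
nor reproved here.

The second ingredient, needed in case (i), is the theorem of Gille
\cite{Gille} and Raghunathan \cite{Rag}. It embeds $T_S$ into $G$ by lifting
$\rho$ to a cocycle in the normalizer of $T$ that is a coboundary in $G$. We
observe that the coboundary condition can be dropped, because twisting by any
cocycle in $G$ preserves the category of torsors (cf.\
\cite[I, \S 5.3]{Serre}). Without this condition, a lift is given by a closed
formula. The formula is due to Langlands and Shelstad
\cite[\S\S 2.1--2.3]{LS}, who use it to define transfer factors; we verify it
in full in Lemma~\ref{lem:cocycle}. Our proof thus relies only on Galois
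descent and textbook facts about reductive groups and del Pezzo surfaces.

Section~\ref{sec:torsors} recalls Galois descent in terms of semilinear
automorphisms. Section~\ref{sec:split} determines $\Aut\GG$.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, which contains case
(ii) and yields case (i) as Corollary~\ref{cor:split}.

\section{Torsors and descent}\label{sec:torsors}

For a $K$-scheme $X$, we let $\gamma \in \Gamma$ act on $X_L$ as
$\id_X \times \Spec(\gamma^{-1})$. This is a left action, and it induces the
usual one on $X(L)$. Formulas in variable points such as $u$, $t$, $g$ are
identities between morphisms of schemes.

Let $H$ be a linear algebraic group over $K$, and let $p : \HH \to S_L$ be a
right $H_L$-torsor. We write $\Aut\HH$ for the abstract group of its
automorphisms as a torsor over $S_L$.

\begin{definition}\label{def:semilinear}
  A \emph{$\gamma$-automorphism} of $\HH$ is an automorphism $b$ of the scheme
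  $\HH$ with $p \circ b = \gamma \circ p$ and $b(uh) = b(u)\gamma(h)$. As
  $\gamma$ runs through $\Gamma$, these form a group $E(\HH)$, which sits in
  an exact sequence
  \begin{equation*}
    1 \to \Aut\HH \to E(\HH) \to \Gamma.
  \end{equation*}
\end{definition}

\begin{lemma}\label{lem:descent}
  The groupoid of $H$-torsors $\HH^\circ$ over $S$ with
  $\HH^\circ_L \cong \HH$ is equivalent to the following one: objects are the
  homomorphisms $\sigma : \Gamma \to E(\HH)$ that split $E(\HH) \to \Gamma$,
  and arrows $\sigma \to \sigma'$ are the $\psi \in \Aut\HH$ with
  $\sigma' = \psi\sigma\psi^{-1}$.
\end{lemma}

\begin{proof}
  By Galois descent (\cite[Expos\'e~VIII, Th\'eor\`eme~2.1]{SGA1} and
  \cite[\S 6.2B]{BLR}), base change is an equivalence from schemes affine over
  $S$ to schemes affine over $S_L$ with a compatible $\Gamma$-action. A
  splitting $\sigma$ is precisely such a $\Gamma$-action on $\HH$ for which
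  $\HH \times_L H_L \to \HH$ is equivariant, and hence descends. The result is
  a torsor, as this can be checked over $L$. The arrows are precisely the
  $\Gamma$-equivariant isomorphisms of torsors.
\end{proof}

From now on, $G$ is a reductive $K$-group with a maximal torus $T$ such that
$T_L$ is split and $(G_L,T_L)$ has the root datum of $S_L$. Then
$T_L = (T_S)_L$ carries two Galois actions. We write $\gamma(t)$ for the one
coming from $T \subset G$, and $\gamma \star t$ for the one coming from $T_S$.
The latter is characterized by
\begin{equation}\label{eq:star}
  (\rho(\gamma)\lambda)(\gamma \star t) = \gamma(\lambda(t))
  \qquad \text{for all } \lambda \in \Lambda_S.
\end{equation}

Given a $T_L$-torsor $\TT$ over $S_L$ and $\lambda \in \Lambda_S$, let
$M_\lambda(\TT)$ be the associated line bundle. Its local sections are the
local functions $\phi$ on $\TT$ with
\begin{equation}\label{eq:sections}
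  \phi(ut) = \lambda(t)^{-1}\phi(u).
\end{equation}
A torsor under a power of $\GmL$ amounts to a tuple of line bundles. Hence
$S_L$ has exactly one universal torsor up to isomorphism.

\section{Automorphisms of the induced torsor}\label{sec:split}

Let $p : \TT \to S_L$ be a universal torsor, and let
$\GG = \TT \times^{T_L} G_L$. We write its points as $[u,g]$, subject to
$[ut,g] = [u,tg]$.

For a cubic surface, a $27$-dimensional representation of $G_L$ turns $\GG$
into the sum of the bundles $\OO(\ell)$ over all lines $\ell$ \cite{FM}. The
matrix entries of an automorphism are sections of the bundles
$\OO(\ell-\ell')$ of degree $0$, so they are constants. The same reasoning
applies to all regular functions on $G_L$, and in this form it works for every
del Pezzo surface.

\begin{proposition}\label{prop:aut}
  The natural map $\Aut\TT \to \Aut\GG$ is bijective.
\end{proposition}

\begin{proof}
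  It is injective because $u \mapsto [u,1]$ embeds $\TT$ into $\GG$. Given
  $\psi \in \Aut\GG$, define a morphism $f : \TT \to G_L$ by
  $\psi[u,1] = [u,f(u)]$. Then
  \begin{equation}\label{eq:f}
    f(ut) = t^{-1}f(u)t.
  \end{equation}

  As $T_L$ is split, the coordinate ring $L[G]$ is spanned by eigenfunctions
  for conjugation by $T_L$. Let $h \ne 0$ be one of them, say
  $h(t^{-1}gt) = \lambda(t)^{-1}h(g)$. The linear form
  $\deg : \Lambda_S \to \ZZ$ is a cocharacter of $T_L$. It vanishes on the
  roots, so it is central in $G_L$ \cite[8.1.8]{Springer} and fixes $h$.
  Therefore $\deg\lambda = 0$.

  By \eqref{eq:sections} and \eqref{eq:f}, the function $h \circ f$ is a
  global section of $M_\lambda(\TT)$. If it is nonzero, then its divisor is
  effective of class $\lambda$ and degree $0$, hence zero because $-K_{S_L}$
  is ample. In that case $\lambda = 0$ and $h \circ f \in H^0(S_L,\OO) = L$.

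  Thus $f^*L[G] \subset L$. Since $G_L$ is affine, $f$ is a constant
  $c \in G(L)$. By \eqref{eq:f}, $c$ centralizes $T_L$. A maximal torus of a
  reductive group is its own centralizer \cite[7.6.4]{Springer}, so
  $c \in T(L)$, and $\psi$ is induced by the automorphism $u \mapsto uc$ of
  $\TT$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We apply Definition~\ref{def:semilinear} to $\TT$ with $H = T_S$, and to
$\GG$ with $H = G$. In particular, a $\gamma$-automorphism $b$ of $\TT$
satisfies $b(ut) = b(u)(\gamma \star t)$. The next lemma is the standard fact
that Galois conjugates of $\TT$ are universal (cf.\ \cite[Lemma~4.1]{DH}).

\begin{lemma}\label{lem:onto}
  The homomorphism $E(\TT) \to \Gamma$ is surjective.
\end{lemma}

\begin{proof}
  For $\gamma \in \Gamma$, let $\TT'$ be the $T_L$-torsor with total space
  $\TT$, projection $\gamma \circ p$ and action
  $(u,t) \mapsto u(\gamma^{-1} \star t)$. By \eqref{eq:star} and
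  \eqref{eq:sections}, we have
  $M_{\rho(\gamma)\lambda}(\TT') \cong \gamma_*M_\lambda(\TT)$, and this
  bundle has class $\rho(\gamma)\lambda$. So $\TT'$ is universal, and there is
  an isomorphism $\TT' \to \TT$. It is a $\gamma$-automorphism of $\TT$.
\end{proof}

\begin{theorem}\label{thm:main}
  Suppose that there are elements $n_\gamma \in G(L)$ with
  \begin{equation}\label{eq:n}
    n_{\gamma\delta} = n_\gamma\,\gamma(n_\delta)
    \qquad\text{and}\qquad
    \gamma \star t = n_\gamma\,\gamma(t)\,n_\gamma^{-1}
  \end{equation}
  for all $\gamma,\delta \in \Gamma$ and all points $t$ of $T_L$. Then the
  universal torsors over $S$ and the $G$-torsors $\GG^\circ$ over $S$ with
  $\GG^\circ_L \cong \GG$ form equivalent groupoids.
\end{theorem}

\begin{proof}
  For a $\gamma$-automorphism $b$ of $\TT$, define $\tilde b : \GG \to \GG$ by
  \begin{equation*}
    \tilde b[u,g] := [b(u),\, n_\gamma\gamma(g)].
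  \end{equation*}
  This respects the relation $[ut,g] = [u,tg]$, since the second equation in
  \eqref{eq:n} gives
  \begin{equation*}
    [b(ut),\, n_\gamma\gamma(g)]
    = [b(u),\, (\gamma \star t)n_\gamma\gamma(g)]
    = [b(u),\, n_\gamma\gamma(tg)].
  \end{equation*}
  The first equation in \eqref{eq:n} shows that $n_1 = 1$ and that
  $b \mapsto \tilde b$ respects composition. Hence $\tilde b$ is invertible,
  and by its formula it is a $\gamma$-automorphism of $\GG$.

  We obtain a homomorphism $E(\TT) \to E(\GG)$ over $\Gamma$. It maps
  $\Aut\TT$ bijectively to $\Aut\GG$ by Proposition~\ref{prop:aut}, and
  $E(\TT)$ surjects onto $\Gamma$ by Lemma~\ref{lem:onto}. So it is an
  isomorphism, and Lemma~\ref{lem:descent} gives the equivalence.
\end{proof}

If $T = T_S$, we take $n_\gamma = 1$. Then $\tilde b[u,g] = [b(u),\gamma(g)]$,
so the equivalence is $\iota_*$. This proves case (ii).

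\medskip

For the rest of this section, $T$ is split over $K$. Let $N$ be its normalizer
in $G$. We identify $N(L)/T(L)$ with $W_S$ by letting $n$ act on characters as
$(n\lambda)(t) = \lambda(n^{-1}tn)$. We use two classical facts.

First, $\rho(\Gamma) \subset W_S$. If $S$ has degree at most $6$, this holds
because $W_S$ is the group of all isometries of $\Lambda_S$ fixing $K_{S_L}$
\cite[Theorem~23.9]{Manin}. In higher degree, $\Gamma$ can act nontrivially
only by exchanging the two disjoint $(-1)$-curves in degree $7$ or the two
rulings of $\PP^1 \times \PP^1$, and this exchange is the reflection in their
difference.

Second, fix a system of positive roots. As all roots have the same length,
$W_S$ is generated by the simple reflections $s_\alpha$, with defining
relations $s_\alpha s_\alpha = 1$ and the braid relations
\begin{equation}\label{eq:braid}
  s_\alpha s_\beta = s_\beta s_\alpha \ \text{ if } (\alpha,\beta) = 0,
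  \qquad
  s_\alpha s_\beta s_\alpha = s_\beta s_\alpha s_\beta
  \ \text{ if } (\alpha,\beta) = 1.
\end{equation}
Let $\dot s_\alpha \in N(K)$ be the image of
$\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ under a
root homomorphism $\SL_2 \to G$ over $K$ for the simple root $\alpha$. Then
$\dot s_\alpha$ represents $s_\alpha$, its square is $\alpha^\vee(-1)$, and
the $\dot s_\alpha$ satisfy \eqref{eq:braid}; see \cite{Tits} or
\cite[8.1.4 and 9.3.2]{Springer}.

\begin{lemma}[after Langlands and Shelstad]\label{lem:cocycle}
  There are representatives $n_\gamma \in N(L)$ of the elements
  $\rho(\gamma) \in W_S$ such that
  $n_{\gamma\delta} = n_\gamma\,\gamma(n_\delta)$ for all
  $\gamma,\delta \in \Gamma$.
\end{lemma}

\begin{proof}
  Call a function $a : \Phi_S \to L^\times$ \emph{odd} if
  $a(-\alpha) = -a(\alpha)$ for all $\alpha$. Given such an $a$ and a word
  $\bw = s_{\alpha_1} \cdots s_{\alpha_r}$ in the simple reflections, not
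  necessarily reduced, put
  \begin{equation*}
    m_a(\bw) := \prod_{i=1}^r \beta_i^\vee(a(\beta_i)) \cdot
    \dot s_{\alpha_1} \cdots \dot s_{\alpha_r} \in N(L),
    \qquad \beta_i := s_{\alpha_1} \cdots s_{\alpha_{i-1}}(\alpha_i).
  \end{equation*}
  If a word $\bv$ has value $v \in W_S$, then conjugation by $m_a(\bv)$ takes
  $\beta_i^\vee$ to $(v\beta_i)^\vee$. Therefore
  \begin{equation}\label{eq:product}
    m_a(\bv\bw) = m_a(\bv)\, m_{a \circ v}(\bw).
  \end{equation}

  For every odd $a$, the map $m_a$ agrees on the two sides of each defining
  relation of $W_S$. Indeed,
  \begin{equation*}
    m_a(s_\alpha s_\alpha)
    = \alpha^\vee(a(\alpha))\,\alpha^\vee(-a(\alpha))^{-1}\,\alpha^\vee(-1) = 1,
  \end{equation*}
  and both sides of a relation \eqref{eq:braid} yield the same roots $\beta_i$
  up to order, namely $\alpha,\beta$ or $\alpha,\alpha+\beta,\beta$. By
  \eqref{eq:product}, applying a relation inside a longer word does not change
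  $m_a$ either. So $m_a(\bw)$ depends only on the value $w \in W_S$ of $\bw$.
  It represents $w$, and we denote it by $m_a(w)$.

  Now choose a normal basis $(\delta(\theta))_{\delta \in \Gamma}$ of $L/K$,
  let $\sgn$ be $1$ on positive roots and $-1$ on negative roots, and take
  \begin{equation*}
    a(\alpha) := \sum_{\delta \in \Gamma}
    \sgn(\rho(\delta)^{-1}\alpha)\,\delta(\theta).
  \end{equation*}
  The coefficients are $\pm 1$, so $a(\alpha) \ne 0$. The function $a$ is odd,
  and reindexing the sum gives $a \circ \rho(\gamma) = \gamma \circ a$. Since
  the coroots and the $\dot s_\alpha$ are defined over $K$, it follows that
  $m_{a \circ \rho(\gamma)}(w) = \gamma(m_a(w))$. For
  $n_\gamma := m_a(\rho(\gamma))$, equation \eqref{eq:product} thus reads
  $n_{\gamma\delta} = n_\gamma\,\gamma(n_\delta)$.
\end{proof}

\begin{cor}\label{cor:split}
  The conclusion of Theorem~\ref{thm:main} holds whenever $T$ is split over
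  $K$. This is case \textup{(i)} of the theorem in Section~\ref{sec:intro}.
\end{cor}

\begin{proof}
  Take the $n_\gamma$ from Lemma~\ref{lem:cocycle}. Every
  $\lambda \in \Lambda_S$ is a character of $T$ defined over $K$, so
  \begin{equation*}
    (\rho(\gamma)\lambda)(n_\gamma\,\gamma(t)\,n_\gamma^{-1})
    = \lambda(\gamma(t)) = \gamma(\lambda(t)).
  \end{equation*}
  Comparing with \eqref{eq:star}, we get
  $n_\gamma\,\gamma(t)\,n_\gamma^{-1} = \gamma \star t$. Hence both equations
  in \eqref{eq:n} hold.
\end{proof}

\end{document}
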